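\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}[pro]{Lemma}
\newtheorem{Theo}[pro]{Theorem}
\newtheorem{Cor}[pro]{Corollary}
\newtheorem*{Theoetoile}{Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[pro]{Definition}
\newtheorem{Exa}[pro]{Example}
\numberwithin{equation}{section}

\title[The weak Lefschetz property in almost all degrees]{Artinian Gorenstein algebras of codimension three have the weak Lefschetz property in almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

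\begin{document}

\begin{abstract}
Let $A$ be any graded Artinian Gorenstein algebra of codimension three and socle degree $D$ over a field of characteristic zero. We prove that multiplication by a general linear form has maximal rank in all degrees, except possibly for at most $\sqrt D$ degrees in the middle. We also prove that $A$ has the strong Lefschetz property whenever it carries a second grading. This settles the Lefschetz problem for the Gorenstein algebras attached to Ap\'ery sets of numerical semigroups with four generators. With five generators, the weak Lefschetz property can fail.\\
{\footnotesize \textsc{Keywords}: Ap\'ery set, Artinian Gorenstein algebras, Grauert--M\"ulich theorem, Lefschetz properties, syzygy bundles.}\\
\texttt{MSC2020}: primary 13E10, 13H10; secondary 14F06, 20M14.
\end{abstract}

\maketitle

\section{Introduction}

A graded Artinian algebra $A$ over a field $K$ has the weak Lefschetz property (WLP) if, for some linear form $L$, every map $\times L\colon [A]_i\to[A]_{i+1}$ is injective or surjective. It has the strong Lefschetz property (SLP) if the same is true for all powers of $L$. We work in characteristic zero. Both properties then hold for all algebras in two variables \cite{HMNW}, while Gorenstein algebras in four variables can fail the WLP \cite{Ikeda}. Gorenstein algebras in three variables have been conjectured to have the WLP; see \cite{BMMNZ,MZ}.

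The known positive results restrict the algebra. Harima, Migliore, Nagel and Watanabe proved the WLP for complete intersections by means of the Grauert--M\"ulich theorem \cite{HMNW}. It also holds in socle degree at most six \cite{BMMNZ} and for certain Hilbert functions, for instance those which take their largest value at least three times; see \cite{MZ,Jav}. The SLP is known for several families with small Hilbert function \cite{AAISY} and for algebras with a binomial dual generator \cite{ADF}.

One test class comes from numerical semigroups. Let $P$ be minimally generated by $a_1<\cdots<a_n$, and let $A(P)$ be the associated graded algebra of the local ring $K[T^{a_1},\ldots,T^{a_n}]/(T^{a_1})$. It has codimension $n-1$ and a basis indexed by the Ap\'ery set of $P$. It is Gorenstein exactly when $P$ is $M$-pure symmetric \cite{Bryant}. Guerrieri began the study of its Lefschetz properties \cite{Gu}. He showed that for $n=4$ a Gorenstein algebra $A(P)$ is either a complete intersection or is defined by an ideal
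\begin{equation}\label{apery}
(x^a,\ y^b-x^\alpha z^\gamma,\ z^c,\ x^{a-\alpha}y^{b-\beta},\ y^{b-\beta}z^{c-\gamma}),
\end{equation}
with $0<\alpha<a$, $0<\beta<b$, $0<\gamma<c$ and $\alpha+\gamma=b$. Mir\'o-Roig and Tran proved the WLP for these ideals when $\min\{a,b,c\}\le3$ \cite{MRT1}, and later in further cases, including $\min\{a,b,c\}\le5$ \cite{MRT2}.

In this paper we first leave the algebra arbitrary and ask in how many degrees maximal rank can fail. Let $\lambda(A)$ be the number of indices $i$ for which a general linear form does not have maximal rank on $[A]_i$, and put $h_i=\dim_K[A]_i$. We prove the following (see Theorem~\ref{main}).

\begin{Theoetoile}
Let $A=K[x,y,z]/I$ be a graded Artinian Gorenstein algebra of socle degree $D$. If $0\le 2t<D$ and
$$h_t-h_{t-1}<\binom{D-2t+2}{2},$$
then multiplication by a general linear form is injective on $[A]_t$. If $I$ has initial degree $d$ and $\mu$ minimal generators, then
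$$\binom{\lambda(A)+2}{2}\le d,\qquad \lambda(A)\le\mu-3,\qquad\lambda(A)\le\sqrt D.$$
\end{Theoetoile}

Thus the conjecture is asymptotically true, uniformly in the algebra. We know of no earlier bound for $\lambda(A)$ which is sublinear in $D$. The case $\mu=3$ is the theorem of \cite{HMNW}. We deduce the full WLP when $D$ is even and $d\le5$, and when $D$ is $8$ or $10$. We also obtain a similar bound for general forms of every degree. The theorem does not decide the conjecture in the remaining middle degrees, and we do not claim that the order $\sqrt D$ is attained.

As in \cite{HMNW,BK}, we restrict the syzygy bundle of $I$ to a general line. Beyond complete intersections there are two difficulties: the bundle need not be semistable, and its rank can be of the order of $D$. We use the self-duality of the resolution to show that its destabilizing part is a sum of line bundles, which contributes nothing to the kernel of $\times L$. We then show that the relevant part of the quotient has rank at most $2(h_t-h_{t-1})/(D-2t+1)$. A kernel in degree $t$ forces this rank to be at least $D-2t+2$.

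For algebras with an additional symmetry there are no exceptional degrees (see Theorem~\ref{bigraded}, Corollary~\ref{corapery} and Example~\ref{five}).

\begin{Theoetoile}
Let $A=K[x,y,z]/I$ be a graded Artinian Gorenstein algebra. If $I$ is also homogeneous for integer weights of $x,y,z$ which are not all equal, then $A$ has the SLP. In particular, all the ideals \eqref{apery} have the SLP, and so does every Gorenstein algebra $A(P)$ with $n=4$. For $P=\langle42,44,63,68,111\rangle$, the algebra $A(P)$ is Gorenstein and fails the WLP.
\end{Theoetoile}

The hypothesis says that the exponents of the dual generator lie on a line. Hence this theorem also contains the SLP for binomial dual generators in three variables \cite{ADF}.

\section{Artinian Gorenstein algebras and sheaves on the plane}

This section fixes the notation and collects the known results that we use. Throughout, $K$ is a field of characteristic zero, $R=K[x,y,z]$ is standard graded, and $A=R/I$ is a nonzero graded Artinian algebra. We allow $I$ to contain linear forms. We write $h_i=\dim_K[A]_i$, so that $h_i=0$ for $i<0$. The \emph{initial degree} of $I$ is the least degree of a nonzero form in $I$.

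\begin{Defi}
The algebra $A$ is \emph{Gorenstein of socle degree $D$} if there is a nonzero linear map $\phi\colon R\to K$, vanishing on $[R]_i$ for all $i\ne D$, such that $I$ is the radical of the bilinear form $(f,g)\mapsto\phi(fg)$. The \emph{dual generator} of $A$ is $\sum\phi(m)m$, where $m$ runs over the monomials of degree $D$.
\end{Defi}

\begin{Lem}\label{duality}
Let $A$ be Gorenstein of socle degree $D$ and let $f\in[A]_k$.
\begin{enumerate}[\rm (i)]
\item The maps $\times f\colon[A]_t\to[A]_{t+k}$ and $\times f\colon[A]_{D-t-k}\to[A]_{D-t}$ are transposes of each other.
\item If $\times f$ is injective on $[A]_t$ with $t\le D$, then it is injective in all lower degrees.
\item If $f\ne0$, then $A/(0:f)$ is Gorenstein of socle degree $D-k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The pairings $[A]_i\times[A]_{D-i}\to K$ are perfect, which gives (i). It also shows that a nonzero form of degree less than $t$ has a nonzero multiple of degree $t$, which gives (ii). For (iii), use the linear map $g\mapsto\phi(fg)$.
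\end{proof}

\begin{pro}[{\cite{BE}}]\label{resolution}
Let $A$ be Gorenstein of socle degree $D$ and set $e=D+3$. There are minimal generators $f_1,\ldots,f_\mu$ of $I$, of degrees $d_1\le\cdots\le d_\mu$, such that the minimal free resolution of $A$ has the form
$$0\to R(-e)\to\bigoplus_{i=1}^\mu R(d_i-e)\xrightarrow{\ M\ }\bigoplus_{i=1}^\mu R(-d_i)\to R,$$
where both outer maps have components $f_1,\ldots,f_\mu$.
\end{pro}

We need the Grauert--M\"ulich theorem in the following form, which is valid in any rank.

\begin{pro}[{\cite[Chapter II, Theorem 2.1.4]{OSS}}]\label{GM}
Let $\cQ$ be a torsion-free sheaf on $\PP^2_{\mathbb C}$ whose restriction to a general line $H$ is $\bigoplus_{i=1}^r\OO_H(-a_i)$, with $a_1\le\cdots\le a_r$. If $a_{\rho+1}\ge a_\rho+2$ for some $1\le\rho<r$, then $\cQ$ has a subsheaf of rank $\rho$ with first Chern class $-(a_1+\cdots+a_\rho)$.
\end{pro}

The reference treats vector bundles. For a torsion-free sheaf one applies it to the bundle $\cQ^{\vee\vee}$ and intersects the resulting subsheaf with $\cQ$. This changes the subsheaf only at finitely many points.

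The last two facts concern the SLP.

\begin{pro}[{\cite{St80,Wa}}]\label{monomial}
Let $B=R/(x^a,y^b,z^c)$ with $a,b,c\ge1$, and put $s=a+b+c-3$. Then $\times(x+y+z)^{s-2t}\colon[B]_t\to[B]_{s-t}$ is bijective for every $t\le s/2$.
\end{pro}

\begin{pro}[{\cite[Proposition 2.9]{Wiebe}}]\label{initial}
If $R/\ini(I)$ has the SLP for some term order, then $R/I$ has the SLP.
\end{pro}

\section{The Lefschetz properties in codimension 3}

For the rest of the paper, $A=R/I$ is Gorenstein of socle degree $D$.

\subsection{The ideal $I$ is arbitrary.}
The Hilbert function, the Betti numbers and the ranks of multiplication by general linear forms do not change under field extension. Since $I$ is defined over a finitely generated subfield of $K$, we may assume in this subsection that $K=\mathbb C$.

With the notation of Proposition~\ref{resolution}, put $\cF=\bigoplus\OO(-d_i)$ and $\cF'=\bigoplus\OO(d_i-e)$ on $\PP^2$. The resolution gives two exact sequences of vector bundles
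\begin{equation}\label{two}
0\to\cE\to\cF\to\OO\to0,\qquad 0\to\OO(-e)\to\cF'\to\cE\to0.
\end{equation}
The first one identifies $A$ with $\bigoplus_jH^1(\cE(j))$ as an $R$-module. Set
$$\sigma=\sum_{d_i>e/2}\Big(d_i-\frac e2\Big),\qquad \cP=\bigoplus_{d_i>e/2}\OO(d_i-e)\subset\cF'.$$

We bound the subsheaves of $\cE$ through its exterior powers, as in Hoppe's criterion \cite{Hoppe}. The sections of these powers are the Koszul cycles of $f_1,\ldots,f_\mu$, and the Koszul homology was computed by Sam and Weyman \cite{SW}. The vanishing that we need has a short direct proof.

\begin{Lem}\label{wedge}
If $\rho\ge0$ and $j<\rho e/2-\sigma$, then $H^0\big((\bigwedge^\rho\cE)(j)\big)=0$.
\end{Lem}

\begin{proof}
We use induction on $\rho$. For $\rho=0$ the hypothesis gives $j<0$, and the claim is clear. Let $\rho\ge1$. With the convention $\bigwedge^{-1}\cE=0$, the sequences \eqref{two} give exact sequences
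\begin{gather}
0\to({\textstyle\bigwedge^{\rho-1}}\cE)(-e)\to{\textstyle\bigwedge^\rho}\cF'\to{\textstyle\bigwedge^\rho}\cE\to0,\label{wa}\\
0\to{\textstyle\bigwedge^{\rho-1}}\cE\to{\textstyle\bigwedge^{\rho-1}}\cF\to{\textstyle\bigwedge^{\rho-2}}\cE\to0.\label{wb}
\end{gather}
The bundle $(\bigwedge^\rho\cF')(j)$ is a sum of line bundles of degree at most $\sigma-\rho e/2+j<0$. By \eqref{wa}, the space $H^0((\bigwedge^\rho\cE)(j))$ therefore embeds in $H^1((\bigwedge^{\rho-1}\cE)(j-e))$.

Line bundles on $\PP^2$ have no first cohomology. So by \eqref{wb} the latter space is a quotient of $H^0((\bigwedge^{\rho-2}\cE)(j-e))$. This is zero for $\rho=1$. For $\rho\ge2$ it is zero by induction, because $j-e<(\rho-2)e/2-\sigma$.
\end{proof}

\begin{pro}\label{slopes}
One has $2d_1\le D+2$. The map $\cP\to\cE$ is injective, its cokernel $\cQ$ is torsion-free, and every subsheaf $\cG\subset\cQ$ satisfies
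$$c_1(\cG)\le-\frac e2\,\rk\cG.$$
\end{pro}

\begin{proof}
By minimality, the first column of $M$ has a nonzero entry of positive degree. Hence $e-d_1>d_i\ge d_1$ for some $i$, so $2d_1<e=D+3$. In particular the first summand of $\cF'$ does not occur in $\cP$. The first component of $\OO(-e)\to\cF'$ is $f_1\ne0$, so the image of this map meets $\cP$ in zero. Thus $\cP\to\cE$ is injective.

For a coherent sheaf $\cG$ put $\delta(\cG)=c_1(\cG)+\frac e2\rk\cG$. This function is additive on exact sequences, and $\delta(\cP)=\sigma$. A subsheaf $\cG\subset\cE$ of rank $\rho$ gives a nonzero map $\OO(c_1(\cG))\to\bigwedge^\rho\cE$. By Lemma~\ref{wedge} we get $\delta(\cG)\le\sigma$. If now $\cG\subset\cQ$, its preimage in $\cE$ has $\delta=\sigma+\delta(\cG)$. Hence $\delta(\cG)\le0$, which is the required inequality.

In particular the torsion subsheaf of $\cQ$ has $c_1\le0$, so it has finite support. Its preimage in $\cE$ is torsion-free and agrees with the bundle $\cP$ outside a finite set. This preimage is contained in its double dual, which is $\cP$. Thus $\cQ$ has no torsion.
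\end{proof}

Fix an integer $t$ with $0\le2t<D$. Only the generators of degree at most $t+1$ affect the map $[A]_t\to[A]_{t+1}$. Accordingly we put
$$\cF_t=\bigoplus_{d_i\le t+1}\OO(-d_i),\qquad\cE_t=\ker(\cF_t\to\OO)\subset\cE.$$
Let $\cQ_t$ be the image of $\cE_t$ in $\cQ$, and let $r=\rk\cQ_t$.

Let $L$ be a general linear form and let $H$ be the line that it defines. We may assume that $H$ contains no associated point of the cokernel of $\cF_t\to\OO$. Then $\cE_t|_H$ is the kernel of $\cF_t|_H\to\OO_H$. Since $\cQ$ is torsion-free, the sequence $0\to\cP|_H\to\cE|_H\to\cQ|_H\to0$ is exact. We denote by $\kappa_j$ the dimension of the kernel of $\times L\colon[A]_j\to[A]_{j+1}$.

\begin{Lem}\label{kernel}
For every $j\le t$ one has $\kappa_j\le\dim H^0(\cQ_t|_H(j+1))$.
\end{Lem}

\begin{proof}
By the sequence $0\to\cE(j)\to\cE(j+1)\to\cE|_H(j+1)\to0$, the kernel of $\times L$ on $[A]_j$ is the cokernel of
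$$H^0(\cE(j+1))\to H^0(\cE|_H(j+1)).$$
The image of this map contains $H^0(\cP|_H(j+1))$, because $\cP$ is a sum of line bundles. Hence $\kappa_j$ is at most the rank of
\begin{equation}\label{toQ}
H^0(\cE|_H(j+1))\to H^0(\cQ|_H(j+1)).
\end{equation}
A section of $\cE|_H(j+1)\subset\cF|_H(j+1)$ has zero component in every summand with $d_i>t+1$. It is therefore a section of $\cE_t|_H(j+1)$. So \eqref{toQ} factors through $H^0(\cQ_t|_H(j+1))$.
\end{proof}

We next bound $r$ from above in terms of the Hilbert function.

\begin{pro}\label{upper}
With the notation above:
\begin{enumerate}[\rm (i)]
\item $r(D-2t+1)\le2(h_t-h_{t-1})$.
\item If $r>0$, then $r\le\rk\cF_t-1$ and $r\le2h_t-h_{t-1}-h_{t+1}$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $\mathcal J\subset\OO_H$ be the image of $\cF_t|_H$. Every summand of $\cF_t|_H(t)$ has degree at least $-1$, so $H^1(\cF_t|_H(t))=0$. It follows that $H^1(\cE_t|_H(t))$ is the cokernel of
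$$H^0(\cF_t|_H(t))\to H^0(\mathcal J(t)).$$
On the other hand, $[A/LA]_t$ is the cokernel of $H^0(\cF_t|_H(t))\to H^0(\OO_H(t))$. Thus $H^1(\cE_t|_H(t))$ is a subspace of $[A/LA]_t$. It maps onto $H^1(\cQ_t|_H(t))$, since $H$ is a curve and $\cE_t\to\cQ_t$ is surjective. Together with Lemma~\ref{kernel} for $j=t-1$, this gives
\begin{align*}
h_t-h_{t-1}&=\dim[A/LA]_t-\kappa_{t-1}\\
&\ge\dim H^1(\cQ_t|_H(t))-\dim H^0(\cQ_t|_H(t))\\
&=-c_1(\cQ_t)-r(t+1).
\end{align*}
By Proposition~\ref{slopes}, the last expression is at least $r(e/2-t-1)=r(D-2t+1)/2$.

(ii) Put $m=\rk\cF_t$. Since $r>0$, we have $m>0$ and $\rk\cE_t=m-1$. Let $p$ be the number of indices $i$ with $e-d_i\le t+1$. The corresponding summands of $\cF'$ lie in $\cP$, because $t+1<e/2$. For degree reasons they map into $\cF_t$, hence into $\cE_t$. As $\cP\to\cE$ is injective, we get $r\le m-1-p$.

Finally, Proposition~\ref{resolution} gives
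$$(1-T)^2\sum_jh_jT^j=\frac{1-\sum_iT^{d_i}+\sum_iT^{e-d_i}-T^e}{1-T}.$$
Comparing the coefficients of $T^{t+1}$, we obtain $h_{t+1}-2h_t+h_{t-1}=1-m+p$.
\end{proof}

A nonzero kernel bounds $r$ from below.

\begin{pro}\label{lower}
If $\kappa_t>0$, then $r\ge D-2t+2$.
\end{pro}

\begin{proof}
The sheaf $\cQ_t$ is torsion-free, so $\cQ_t|_H=\bigoplus_{i=1}^r\OO_H(-a_i)$ with $a_1\le\cdots\le a_r$. By Lemma~\ref{kernel} we have $r>0$ and $a_1\le t+1$. Let $\rho$ be the least index with $a_{\rho+1}\ge a_\rho+2$, and put $\rho=r$ if there is none. Then $a_i\le t+i$ for all $i\le\rho$.

There is a subsheaf of $\cQ_t$ of rank $\rho$ with first Chern class $-(a_1+\cdots+a_\rho)$. Indeed, for $\rho<r$ this is Proposition~\ref{GM}, and for $\rho=r$ we take $\cQ_t$ itself. Proposition~\ref{slopes} now gives
$$\frac{\rho e}{2}\le a_1+\cdots+a_\rho\le\rho t+\frac{\rho(\rho+1)}2.$$
Hence $r\ge\rho\ge e-2t-1=D-2t+2$.
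\end{proof}

The two bounds together give the first theorem of the introduction.

\begin{Theo}\label{main}
Let $A=R/I$ be a graded Artinian Gorenstein algebra of socle degree $D$. Suppose that $I$ has initial degree $d$ and $\mu$ minimal generators, and let $L$ be a general linear form.
\begin{enumerate}[\rm (i)]
\item Suppose that $0\le2t<D$ and that $\times L$ is not injective on $[A]_t$. Then
$$\binom{D-2t+2}{2}\le h_t-h_{t-1}\le d$$
and $2h_t-h_{t-1}-h_{t+1}\ge D-2t+2$. Moreover, $I$ has at least $D-2t+3$ minimal generators of degree at most $t+1$.
\item One has $\binom{\lambda(A)+2}{2}\le d$, $\lambda(A)\le\mu-3$ and $\lambda(A)\le\sqrt D$.
\end{enumerate}
\end{Theo}

\begin{proof}
(i) The algebra $A/LA$ is a quotient of $R/(L,f_1)$, whose graded pieces have dimension at most $d=d_1$. Thus
\begin{equation}\label{atmostd}
h_j-h_{j-1}\le\dim[A/LA]_j\le\min\{d,j+1\}\qquad\text{for all }j\ge0.
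\end{equation}
The other assertions follow by substituting $r\ge D-2t+2$ in Proposition~\ref{upper}.

(ii) Let $t$ be the least degree in which $\times L$ is not injective. Then $\times L\colon[A]_i\to[A]_{i+1}$ is injective for $i<t$. By Lemma~\ref{duality}(i) it is surjective for $i\ge D-t$.

If $2t\ge D$, then $\lambda(A)=0$, and the first two inequalities hold because $d\ge1$ and $\mu\ge3$. If $2t<D$, then $\lambda(A)\le D-2t$, and they follow from (i). In both cases $(\lambda(A)+1)(\lambda(A)+2)\le2d\le D+2$ by Proposition~\ref{slopes}, which gives the third inequality.
\end{proof}

We record three consequences. The first gives new cases of the full conjecture.

\begin{Cor}
Suppose that $D=2k\ge2$. Then $A$ has the WLP if $h_{k-1}-h_{k-2}\le5$, and also if $2h_{k-1}-h_{k-2}-h_k\le3$. In particular, $A$ has the WLP if $d\le5$ or $D\le10$.
\end{Cor}

\begin{proof}
Theorem~\ref{main}(i) with $t=k-1$ shows that $\times L$ is injective on $[A]_{k-1}$. The WLP follows by Lemma~\ref{duality}. The last assertion follows from \eqref{atmostd}.
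\end{proof}

The Hilbert function of $A$ is unimodal \cite{St78}. Hence the WLP is equivalent to the equality $\dim_KA/LA=\max_ih_i$. This equality always holds up to a term of lower order.

\begin{Cor}
Let $s=\max_ih_i$. For a general linear form $L$ one has
$$s\le\dim_KA/LA\le s+3s^{3/4}.$$
\end{Cor}

\begin{proof}
We have $\dim[A/LA]_j\ge\max\{0,h_j-h_{j-1}\}$, and by unimodality the right-hand sides add up to $s$. Equality holds except for $\lambda(A)$ values of $j$. So \eqref{atmostd} gives $\dim_KA/LA\le s+d\lambda(A)$. Now $\lambda(A)<\sqrt{2d}$ and $s\ge h_{d-1}>d^2/2$. Therefore $d\lambda(A)<2^{5/4}s^{3/4}<3s^{3/4}$.
\end{proof}

The width of the exceptional range does not grow when linear forms are multiplied together.

\begin{Cor}
Let $k\ge1$, and let $f$ be a product of $k$ general linear forms, or a general form of degree $k$. Then $\times f\colon[A]_t\to[A]_{t+k}$ has maximal rank whenever
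$$\binom{|D-2t-k|+3}{2}>d.$$
In particular, this holds whenever $|D-2t-k|\ge\sqrt D$.
\end{Cor}

\begin{proof}
By Lemma~\ref{duality}(i) we may assume that $2t+k\le D$, and clearly we may assume that $t\ge0$. By semicontinuity it suffices to find one product of $k$ linear forms which is injective on $[A]_t$.

Suppose that $0\le j<k$ and that a product $g$ of $j$ linear forms is injective on $[A]_t$; for $j=0$ take $g=1$. The algebra $A'=A/(0:g)$ is Gorenstein of socle degree $D-j>2t$, and $[A']_t=[A]_t$. Its ideal has initial degree at most $d$, and $\binom{D-j-2t+2}{2}>d$. By Theorem~\ref{main}(i), some linear form $L$ is injective on $[A']_t$. Then $gL$ is injective on $[A]_t$, and we conclude by induction on $j$. The last assertion follows from $2d\le D+2$.
\end{proof}

\subsection{The ideal $I$ has a second grading.}
We now assume that $I$ is also homogeneous for integer weights of $x,y,z$ which are not all equal. Since $[A]_D$ is one-dimensional, all monomials on which $\phi$ is nonzero have the same degree and the same weight. Their exponent vectors therefore lie on a line. An integer direction vector of this line has coordinate sum zero. After permuting the variables and changing the sign, we may write it as
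$$(-\alpha,b,-\gamma),\qquad\alpha,\gamma\ge0,\quad b=\alpha+\gamma\ge1,\quad\gcd(\alpha,\gamma)=1.$$
Parametrize the line as $(p(j),j,q(j))$. Then $p$ and $q$ are affine functions with slopes $-\alpha/b$ and $-\gamma/b$, and $p(j)+j+q(j)=D$. The lattice points of the line correspond to the integers $j$ in a single residue class $C$ modulo $b$.

Define a linear map $\varphi\colon K[y]\to K$ by $\varphi(y^j)=\sum_{u,v}\phi(x^uy^jz^v)$. This sum has at most one nonzero term. It vanishes if $j\notin C$ or $j>D$.

We call a polynomial \emph{sparse} if it has the form $U=\sum_{l\ge0}c_ly^{n-lb}\in K[y]$ with $c_0\ne0$. We then put
$$\widetilde U=\sum_lc_l\,y^{n-lb}(x^\alpha z^\gamma)^l\in[R]_n.$$
This operation is multiplicative. Since $p(n-lb)=p(n)+l\alpha$ and $q(n-lb)=q(n)+l\gamma$, we have
\begin{equation}\label{transfer}
\phi(x^uz^v\widetilde U)=\begin{cases}\varphi(U)&\text{if }(u,v)=(p(n),q(n)),\\0&\text{otherwise.}\end{cases}
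\end{equation}

The next lemma is the classical construction of formal orthogonal polynomials. We include the proof.

\begin{Lem}\label{orthogonal}
There are integers $0=n_0<\cdots<n_m$ and monic sparse polynomials $U_0,\ldots,U_m$, with $\deg U_i=n_i$, such that:
\begin{enumerate}[\rm (i)]
\item for $i<m$, one has $\varphi(y^lU_i)=0$ if $l<n_{i+1}-1$, and $\varphi(y^{n_{i+1}-1}U_i)\ne0$;
\item $\varphi(y^lU_m)=0$ for all $l\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Equip $K[y]$ with the bilinear form $\varphi(fg)$, and let $V_n$ be the space of polynomials of degree less than $n$. Let $0=n_0<\cdots<n_m$ be the integers $n$ for which $V_n$ is nondegenerate. There are finitely many, since $y^{D+1}$ lies in the radical.

For $n=n_i$ there is a unique monic polynomial $U=U_i$ of degree $n$ which is orthogonal to $V_n$. Split $U$ according to the residues of its exponents modulo $b$. Since $\varphi$ is supported on one residue class, each part is orthogonal to $V_n$. By uniqueness, $U$ is sparse.

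If $U$ is orthogonal to $V_{n'}$ with $n'>n$, then $V_{n'}$ is degenerate. So if $U$ is orthogonal to all of $K[y]$, then $i=m$. Otherwise, let $l\ge n$ be least with $\varphi(y^lU)\ne0$. Then $V_{n'}$ is degenerate for $n<n'\le l$, and
$$V_{l+1}=V_n\oplus\langle U,yU,\ldots,y^{l-n}U\rangle$$
is an orthogonal sum. The Gram matrix $(\varphi(y^{a+a'}U^2))$ of the second summand has zero entries for $a+a'<l-n$ and nonzero entries for $a+a'=l-n$. Hence it is invertible. Thus $i<m$ and $n_{i+1}=l+1$.
\end{proof}

For $i<m$ put $j_i=n_i+n_{i+1}-1$. The sparse polynomial $y^{n_{i+1}-1}U_i$ has degree $j_i$ and is not killed by $\varphi$. So $j_i\in C$, and $p_i=p(j_i)$ and $q_i=q(j_i)$ are integers. Let
$$\q_i=(x^{p_i+1},z^{q_i+1})\subset K[x,z]$$
if $p_i,q_i\ge0$, and let $\q_i=(1)$ otherwise. We also put $\q_m=(1)$. Since $p$ and $q$ are nonincreasing, we have $\q_0\subset\q_1\subset\cdots\subset\q_m$.

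\begin{pro}\label{groebner}
For the lexicographic order with $y>x>z$, one has
$$\ini(I)=\sum_{i=0}^my^{n_i}\q_iR.$$
\end{pro}

\begin{proof}
Put $N_m=\widetilde U_mR$, and for $i<m$ put
$$N_i=\bigoplus_{0\le a<n_{i+1}-n_i}K[x,z]\,y^a\widetilde U_i.$$
Each $\widetilde U_i$ is monic of degree $n_i$ in $y$, so $R=N_0\oplus\cdots\oplus N_m$. We compute the radical $I$ of the form $\phi(fg)$ with respect to this decomposition.

By Lemma~\ref{orthogonal}(ii) and \eqref{transfer}, we have $N_m\subset I$. Let $i<i'<m$, and let $y^a\widetilde U_i$ and $y^{a'}\widetilde U_{i'}$ be among the displayed generators of $N_i$ and $N_{i'}$. Then $\deg(y^{a+a'}U_i)\le n_{i'+1}-2$, so $\varphi(y^{a+a'}U_iU_{i'})=0$. By \eqref{transfer}, $N_i$ is orthogonal to $N_{i'}$.

Now fix $i<m$ and put $w=n_{i+1}-n_i-1$. By Lemma~\ref{orthogonal}(i), the number $\varphi(y^{a+a'}U_i^2)$ is zero for $a+a'<w$ and nonzero for $a+a'=w$. If $a+a'\ge w$, then $y^{a+a'}U_i^2$ has degree at least $j_i$. By \eqref{transfer}, it follows that $\phi(x^uz^vy^{a+a'}\widetilde U_i^2)$ can be nonzero only if $u\le p_i$ and $v\le q_i$. Thus $\q_iN_i\subset I$.

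The induced form on $N_i/\q_iN_i$ has a block matrix indexed by $0\le a,a'\le w$. The blocks with $a+a'<w$ vanish. Those with $a+a'=w$ are nonzero multiples of the perfect pairing on $K[x,z]/\q_i$ given by the coefficient of $x^{p_i}z^{q_i}$. So the induced form is nondegenerate. We conclude that $I=\bigoplus_i\q_iN_i$.

In particular $\ini(I)$ contains $J=\sum_iy^{n_i}\q_iR$. Since the ideals $\q_i$ increase,
\begin{equation}\label{stack}
R/J=\bigoplus_{i<m}\ \bigoplus_{n_i\le j<n_{i+1}}y^j\,K[x,z]/\q_i.
\end{equation}
This space has the same dimension as $R/I$, so $\ini(I)=J$.
\end{proof}

We can now prove the second theorem of the introduction.

\begin{Theo}\label{bigraded}
Let $A=R/I$ be a graded Artinian Gorenstein algebra. If $I$ is homogeneous for integer weights of $x,y,z$ which are not all equal, then $A$ has the SLP.
\end{Theo}

\begin{proof}
Let $B=R/\ini(I)$ and $L=x+y+z$. By \eqref{stack}, the ideals $y^{n_i}B$ form a filtration of $B$ with successive quotients $B_i(-n_i)$, where
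$$B_i=R/(\q_iR+y^{n_{i+1}-n_i}R),\qquad 0\le i<m.$$
Each nonzero $B_i$ is a monomial complete intersection of socle degree
$$p_i+q_i+n_{i+1}-n_i-1=(D-j_i)+n_{i+1}-n_i-1=D-2n_i.$$
Thus all the shifted modules $B_i(-n_i)$ are symmetric about the same degree $D/2$. By Proposition~\ref{monomial}, for $t\le D/2$ the map $\times L^{D-2t}$ from degree $t$ to degree $D-t$ is bijective on each of them. Hence it is bijective on $B$.

It follows that $\times L^k\colon[B]_t\to[B]_{t+k}$ is injective if $2t+k\le D$ and surjective if $2t+k\ge D$. So $B$ has the SLP, and Proposition~\ref{initial} completes the proof.
\end{proof}

\begin{Cor}\label{corapery}
Every ideal \eqref{apery} has the SLP. If $P$ is a numerical semigroup with four minimal generators and $A(P)$ is Gorenstein, then $A(P)$ has the SLP.
\end{Cor}

\begin{proof}
The ideal \eqref{apery} is Gorenstein \cite[Proposition 3.1]{MRT1}, and it is homogeneous for the weights $(\gamma,0,-\alpha)$. The ideal of $A(P)$ is homogeneous for the weights $(a_2,a_3,a_4)$.
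\end{proof}

We end by showing that four generators cannot be replaced by five. The semigroup below is obtained by numerical duplication \cite{DS}, and the obstruction is of the kind found by Ikeda \cite{Ikeda}.

\begin{Exa}\label{five}
Let $P=\langle42,44,63,68,111\rangle$ and $S=K[T^a:a\in P]/(T^{42})$, so that $\dim_KS=42$. Map $K[u,v,x,y]$ onto $S$ by sending $u,v,x,y$ to $T^{44},T^{68},T^{111},T^{63}$. We have
\begin{align*}
5\cdot44&=2\cdot68+2\cdot42,&5\cdot68&=2\cdot44+6\cdot42,\\
3\cdot44+3\cdot68&=8\cdot42,&2\cdot111&=44+2\cdot68+42,\\
111+63&=3\cdot44+42,&2\cdot63&=3\cdot42,\\
111+3\cdot68&=63+6\cdot42,&63+3\cdot44&=111+2\cdot42,
\end{align*}
and $111+2\cdot44=63+2\cdot68$. Hence the kernel contains the homogeneous ideal
$$\mathfrak b=(u^5,\ v^5,\ u^3v^3,\ x^2,\ xy,\ y^2,\ xv^3,\ yu^3,\ xu^2-yv^2).$$
The quotient by $\mathfrak b$ is spanned by the following $21+15+6=42$ monomials:
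\begin{gather*}
u^iv^j\quad(i,j\le4,\ \min\{i,j\}\le2),\\
xu^iv^j\quad(i\le4,\ j\le2),\qquad yu^iv^j\quad(i\le2,\ j\le1).
\end{gather*}
Therefore $\mathfrak b$ is the whole kernel and these monomials are a basis of $S$. In particular $S$ is standard graded, so $A(P)\cong S$. Its Hilbert function is $(1,4,7,9,9,7,4,1)$.

The socle of $S$ is spanned by powers of $T$, and every basis monomial divides $xu^4v^2=yu^2v^4$. So the socle is one-dimensional and $A(P)$ is Gorenstein. Its quotient by $(x,y)$ is $K[u,v]/(u^5,v^5,u^3v^3)$, which has dimension $4$ in degree $3$ and dimension $5$ in degree $4$. Hence no linear form maps $[A(P)]_3$ onto $[A(P)]_4$. Both spaces have dimension $9$, so $A(P)$ fails the WLP.
\end{Exa}

\end{document}
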